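\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\n}{\mathbf n}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Rankin--Cohen brackets and triple product $L$-functions]{Rankin--Cohen brackets on the exceptional Jordan algebra and triple product $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three elliptic eigenforms $f_1,f_2,f_3$ of level one lift to cusp forms $F_1,F_2,F_3$ on the exceptional tube domain. The Petersson product of the Rankin--Cohen bracket $[F_1,F_2]_N$ with $F_3$ is computed in closed form. It vanishes exactly when the central value $L(\frac12,f_1\times f_2\times f_3)$ does.
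\end{abstract}

\maketitle

\section*{Introduction}

The classical \emph{Rankin--Cohen brackets} compute values of $L$-functions. Let $f_1,f_2,f_3$ be normalized Hecke eigenforms for $\SL_2(\Z)$, with $f_3$ cuspidal and with weights satisfying $k_3=k_1+k_2+2n$. When $f_1$ is an Eisenstein series, Rankin and Zagier \cite{Z} expressed $\langle[f_1,f_2]_n,f_3\rangle$ through $L(s,f_2\times f_3)$. When all three forms are cuspidal, the work of Harris--Kudla, Watson and Ichino \cite{HK,W,Ic} gives
\begin{equation}\label{ichino}
|\langle[f_1,f_2]_n,f_3\rangle|^2=c\,L(\tfrac12,f_1\times f_2\times f_3),
\end{equation}
where $c>0$ depends only on the weights. Here $L$ is the Euler product of degree $8$, normalized so that its center is $\frac12$.

The brackets have been generalized to higher rank in several ways (see \cite{Ib,PZ} and the survey \cite{KP}). Ben Sa\"id, Clerc and Koufany \cite{BCK} constructed them for every simple real Jordan algebra, and Clerc \cite{C} gave a Rodrigues formula for their symbols. These constructions leave open what the new brackets compute on cusp forms. We answer this question for the lifts of elliptic forms to the tube domain of the exceptional Jordan algebra, whose conformal group has type $E_7$.

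Let $V=\mathrm{Herm}(3,\mathbb O)$, with symmetric cone $\Omega$, and let $G(\Z)$ be Baily's arithmetic group \cite{Ba} acting on $V+i\Omega$. Write $e(x)=e^{2\pi ix}$. Following Ikeda \cite{Ik}, Kim and Yamauchi \cite{KY} attach to a normalized eigenform $f\in S_k(\SL_2(\Z))$, with Satake parameters $p^{\pm s_p}$, the cuspidal eigenform of weight $k+8$
\[
F(Z)=\sum_{T\in V(\Z)\cap\Omega}(\det T)^{\frac{k-1}2}\prod_p\widetilde f^{\,p}_T(p^{s_p})\;e(\tr TZ).
\]
Here $\widetilde f^{\,p}_T$ is the normalized Siegel series, recalled in \eqref{siegel2} below. Define $\mathcal R$ and the polynomial $q_N$ by
\begin{equation}\label{rodrigues}
\begin{split}
\mathcal R(T_1,T_2)&=\det\Big(\frac{\partial}{\partial T_1}-\frac{\partial}{\partial T_2}\Big)^{N}\big[(\det T_1)^{k_1+N-1}(\det T_2)^{k_2+N-1}\big]\\
&=(1)_N(5)_N(9)_N\,(\det T_1)^{k_1-1}(\det T_2)^{k_2-1}\,q_N(T_1,T_2).
\end{split}
\end{equation}
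If $F_1,F_2$ have weights $k_1+8,k_2+8$ and Fourier coefficients $A_1,A_2$, their bracket
\[
[F_1,F_2]_N=\sum_{T_1,T_2}q_N(T_1,T_2)A_1(T_1)A_2(T_2)\,e(\tr (T_1+T_2)Z)
\]
is a modular form of weight $k_1+k_2+16+2N$ \cite{BCK,C}. For $N=0$ it is the product $F_1F_2$. The same definition for $V=\R$, with the single factor $(1)_N$, gives the classical bracket. All Petersson products are taken with respect to the invariant measure of total mass $1$.

\begin{mainthm}
Let $f_i\in S_{k_i}(\SL_2(\Z))$, $i=1,2,3$, be normalized eigenforms with $k_3=k_1+k_2+8+2N$, $N\ge0$, and let $F_i$ be their lifts. Then
\[
\big\langle[F_1,F_2]_N,F_3\big\rangle=C\;\frac{\zeta(2)\,L(\frac92,f_1\times f_2\times f_3)}{\zeta(10)\zeta(14)\zeta(18)}\;\big\langle[f_1,f_2]_{N+4},f_3\big\rangle,
\]
where
\[
C=\frac{\Gamma(k_3-5)\,\Gamma(k_3-9)\,\Gamma(k_1+N+8)\,\Gamma(k_2+N+8)}{2^{22}\,(4\pi)^{2k_3+2}\,N!\;\Gamma(k_1+k_2+N-1)}.
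\]
\end{mainthm}

The condition on $k_3$ only says that $F_3$ has the weight of the bracket. The Euler product converges absolutely at $\frac92$, so \eqref{ichino} gives the following central value formula.

\begin{maincor}
There is a constant $c'>0$, depending only on the weights, such that
\[
|\langle[F_1,F_2]_N,F_3\rangle|^2=c'\,L(\tfrac12,f_1\times f_2\times f_3)\,L(\tfrac92,f_1\times f_2\times f_3)^2 .
\]
In particular, $[F_1,F_2]_N$ is orthogonal to $F_3$ if and only if the central value vanishes.
\end{maincor}

The closest earlier result is due to Katsurada, Kim and Yamauchi \cite{KKY}. They computed the Rankin--Selberg series of a lift with itself, and deduced its Petersson norm. In that computation one of the three forms is an Eisenstein series, which can be unfolded. As far as we know, no integral of three cusp forms on $E_7$ had been evaluated.

The proof has three steps. First, equidistribution of horospheres and a mass formula express the Petersson product as a limit of sums over the cubic polynomials $\det(T_1+uT_3)$. (The link between $V$ and cubic rings is familiar from \cite{GG}.) Second, we apply Poisson summation to one coefficient of the cubic. The dual sum runs over Hecke points on the diagonal of $\PGL_2^3$, and their equidistribution produces the elliptic triple product. Third, the local factors are identified by a \emph{main identity} (Theorem~\ref{mainid}). It expresses the conformally invariant trilinear form of $V$ through that of the line, and rests on the local Zeta functional equation.

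Section~\ref{s1} collects background. Section~\ref{s2} studies the $p$-adic trilinear forms, which are analogues of those of \cite{CO,CKOP}, and proves the main identity. Section~\ref{s3} contains the estimates needed to pass to the limit, and Section~\ref{s4} evaluates the limit in two ways. Section~\ref{s5} treats the real place and completes the proof. An appendix derives two formulas for the Siegel series.

\section{Background on the exceptional Jordan algebra}\label{s1}

\subsection{Notation}
We use the integral structure on $V$ of \cite{Ba,KY}, which is self-dual for $(x,y)=\tr xy$. The adjoint of $x$ is denoted by $x^\#$. Let $G$ be the simply connected group of type $E_{7,3}$, let $P$ be its parabolic subgroup of affine maps, and let $L_1\subset P$ be the simply connected group of type $E_6$ preserving $\det$. These groups split over every $\Q_p$.

Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty=e$. Additive measures are self-dual, and $\widehat\Phi(T)=\int\Phi(x)\psi((T,x))\,dx$. Each quotient $[H]=H(\Q)\backslash H(\A)$ carries its probability measure. We put $\zeta_p(s)=(1-p^{-s})^{-1}$.

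Fix a prime $p$ and let $\Lambda=V(\Z_p)$. Let $\Str(\Lambda)$ be the group of linear automorphisms of $\Lambda$ that multiply $\det$ by a unit; every unit occurs. Any $T\in\Lambda$ with $\det T\neq0$ is equivalent under $\Str(\Lambda)$ to a unique $\mathrm{diag}(p^{n_1},p^{n_2},p^{n_3})$ with $n_1\le n_2\le n_3$. We call $\n$ the \emph{type} of $T$.

Let $\mathfrak o$ be a discrete valuation ring whose residue field has $q=p^4$ elements. The generating series of the submodules of $\mathfrak o^3$ by colength is
\[
Z(Y)=\big((1-Y)(1-qY)(1-q^2Y)\big)^{-1}.
\]
If $\nu(\n)$ submodules have a quotient of type $\n$, the local densities computed in \cite{KKY} read
\begin{equation}\label{volume}
\vol\{T\text{ of type }\n\}=\frac{p^{-9|\n|}\,\nu(\n)}{\zeta_p(1)\zeta_p(5)\zeta_p(9)}\ll p^{-17n_1-9n_2-n_3}.
\end{equation}

\subsection{The degenerate principal series}
Let $\widetilde G_p$ be the conformal group of $V(\Q_p)$, generated by $G(\Q_p)$ and the dilations. In its non-compact realization, the degenerate principal series $I(s)$ is given by
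\[
(g\varphi)(x)=|\mathrm{Jac}\,g^{-1}(x)|^{\frac12+\frac s9}\,\varphi(g^{-1}x).
\]
It contains the Schwartz space. For imaginary $s$ it is unitary, and it is irreducible under $\widetilde G_p$, because the affine conformal maps already act irreducibly on $L^2(V(\Q_p))$. Put
\[
K_\varphi(T)=|\det T|^{-s}\,\widehat\varphi(T).
\]
Let $\varphi^0$ be the spherical vector whose value on $\Lambda$ is $\zeta_p(1+2s)\zeta_p(5+2s)\zeta_p(9+2s)$. By Karel's computation \cite{Ka}, the function $K^0=K_{\varphi^0}$ is supported in $\Lambda$, where it equals $\widetilde f^{\,p}_T(p^s)$. Put $\lambda_m=p^{ms}+p^{(m-2)s}+\dots+p^{-ms}$. If $T$ and $\mathfrak o^3/\mathfrak a$ both have type $\n$, then (see the Appendix)
\begin{align}
\widehat{\varphi^0}(T)&=\sum_{\mathfrak a\subset\mathfrak b\subset\mathfrak o^3}p^{-2s\,\mathrm{length}(\mathfrak o^3/\mathfrak b)},\label{siegel1}\\
K^0(T)&=\sum_{\substack{i,j\ge0,\ i\le n_1\\ 2i+j\le n_1+n_2,\ 3i+2j\le|\n|}}p^{8i+4j}\,\lambda_{|\n|-2i-2j}.\label{siegel2}
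\end{align}

The principal series $\pi(s)$ of $\PGL_2(\Q_p)$ is realized in the same way on the line, with exponent $\frac12+s$. The Kirillov function of a vector $\varphi$ is $W(a)=|a|^{1/2-s}\widehat\varphi(a)$. The translation $n(t)$ multiplies $W$ by $\psi(ta)$, and the dilation $d(y)$ sends it to $W(ya)$. The spherical vector is $W^0(a)=|a|^{1/2}\lambda_{\ord a}1_{\Z_p}(a)$.

\subsection{The lifts}
Let $f$, $F$ and $s_p$ be as in the Introduction. By Deligne's theorem the $s_p$ are imaginary. For $\varphi=\otimes\varphi_p\in\bigotimes_pI(s_p)$ put
\[
F_\varphi(Z)=\sum_{T\in V(\Q)\cap\Omega}(\det T)^{\frac{k-1}2}\prod_pK_{\varphi_p}(T)\,e((T,Z)).
\]

\begin{lemma}[cf.\ \cite{KY2}]\label{lift}
The map $\varphi\mapsto F_\varphi$ is a $G(\A_f)$-equivariant map into the cusp forms of weight $k+8$. Dilating $\varphi$ by $y\in\Q_{>0}$ replaces $F_\varphi(Z)$ by $y^{-3(k+8)/2}F_\varphi(Z/y)$.
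\end{lemma}

\begin{proof}
The second assertion is a change of variable. By \cite{KY}, the form $F$ generates the spherical summand $\Pi$ of $\bigotimes I(s_p)$. The embedding of $\Pi$ which sends $\varphi^0$ to $F$ coincides with $\varphi\mapsto F_\varphi$, since both maps commute with $P(\Q)$ and $G(\A_f)=P(\Q)G(\widehat\Z)$. Equivariance passes to the rational dilates of $\Pi$. These span $\bigotimes I(s_p)$, by irreducibility under the groups $\widetilde G_p$.
\end{proof}

\subsection{Triples and cubic polynomials}
From now on $T=(T_1,T_2,T_3)$ usually denotes a point of
\[
\mathbf V=\{T\in V^3: T_1+T_2+T_3=0\},\qquad dT=dT_1\,dT_2 .
\]
Put $\phi_T(u)=\det(T_1+uT_3)$. We give a cubic polynomial $\phi$ the integral coordinates $(a,b)=(a_1,a_2,a_3,b)$ defined by
\begin{equation}\label{coord}
\frac{\phi(u)}{u(u-1)}=b+\sum_{i=1}^3a_i\,r_i(u),\qquad r_1=-\frac1u,\quad r_2=\frac1{1-u},\quad r_3=u .
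\end{equation}
For $\phi=\phi_T$ we have $a_i=\det T_i$. The $r_i$ are M\"obius maps, and we regard $r=(r_1,r_2,r_3)$ as an element of $\mathrm{PSL}_2(\Z)^3$. Linear forms on cubics are written $\eta(\phi)=\sum t_ia_i+\xi b$. For a function $\beta$ on $\mathbf V(\Q_v)$, let $\beta_*$ be the density of the image of $\beta\,dT$ under $T\mapsto\phi_T$. Its Fourier transform is
\[
J_\beta(\eta)=J_\beta(t,\xi)=\int\beta(T)\,\psi(-\eta(\phi_T))\,dT .
\]

If $\phi$ has three distinct roots, simultaneous diagonalization shows that the fiber $\{\phi_T=\phi\}$ is a homogeneous space of $L_1$ with geometric stabilizer $\mathrm{Spin}_8$. Likewise $\{\det=n\}\subset V$, for $n\ne0$, is homogeneous with stabilizer $F_4$. All these groups are semisimple and simply connected. For such a homogeneous space $Y$, the Hasse principle and the equality of the Tamagawa numbers give the mean value formula \cite{O,Bo,BR,Ko}
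\begin{equation}\label{mean}
\int_{[L_1]}\sum_{y\in Y(\Q)}\Phi({}^tg\,y)\,dg=\int_{Y(\A)}\Phi,\qquad\Phi\in C_c(Y(\A)).
\end{equation}
The measure on the right is the product of the local Gelfand--Leray measures.

At each place $v$ we shall introduce a function $\Psi_v(a,b)$, and set
\begin{equation}\label{WU}
W_v(\xi)(a)=\int\Psi_v(a,b)\psi(-\xi b)\,db,\qquad U_v(\xi)=|\xi|^3\,r^{-1}d(1/\xi)\,W_v(\xi).
\end{equation}
Here $W_v(\xi)$ is regarded as a vector in the Kirillov model of a representation of $\PGL_2(\Q_v)^3$, and $d(1/\xi)$ acts on all three factors.

\section{Invariant trilinear forms and the main identity}\label{s2}

Fix $p$ and parameters $s_1,s_2,s_3$. Put $\sigma_0=s_1+s_2+s_3$ and $\sigma_k=\sigma_0-2s_k$, so that $\sigma_1+\sigma_2+\sigma_3=\sigma_0$. On $I_p=\bigotimes I(s_i)$ and $\pi_p=\bigotimes\pi(s_i)$ consider the invariant forms
\[
\K_3(\varphi)=\int\varphi\prod_k|\det(x_i-x_j)|^{\sigma_k-\frac92}dx,\qquad
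\K_1(\varphi)=\int\varphi\prod_k|x_i-x_j|^{\sigma_k-\frac12}dx,
\]
where $\{i,j,k\}=\{1,2,3\}$. They converge when the $\Re\sigma_k$ are large, and they are rational in the $p^{s_i}$ by Igusa's theorem. We also write $\varphi^0$ and $W^0$ for the spherical vectors of $I_p$ and $\pi_p$.

\subsection{The local Zeta functional equation}
Let $E$ be a finite extension of $\Q_p$. For a quasi-character $\chi$ let $\gamma(\chi)=\int\psi(t)\chi(t)\,dt/|t|$ be Tate's factor. For $E=\Q_p$ we write $\gamma(\sigma)=\gamma(|\cdot|^\sigma)=\zeta_p(\sigma)/\zeta_p(1-\sigma)$. The local Zeta functional equation \cite{Ig,EKP} says that the Fourier transform of $\chi(\det x)|\det x|^{-9}$ on $V(E)$ is
\begin{equation}\label{zeta}
\gamma(\chi)\,\gamma(\chi|\cdot|^{-4})\,\gamma(\chi|\cdot|^{-8})\;\chi(\det T)^{-1}.
\end{equation}
We need the following reformulation (cf.\ \cite{EKP}).

\begin{lemma}\label{hankel}
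For $\Phi\in\mathcal S(V(E))$ let $\mathcal I_\Phi(\theta)=\int\Phi(x)\psi(\theta\det x)\,dx$. Then $\mathcal I_\Phi(\theta)\ll(1+|\theta|)^{-5}$, and
\[
\mathcal I_\Phi(\vartheta)=|\vartheta|^{-5}\int_E\mathcal I_{\widehat\Phi}(-\theta)\,\psi\Big(\frac{-1}{\theta\vartheta}\Big)|\theta|^3\,d\theta .
\]
\end{lemma}

\begin{proof}
Near a nonzero point we may assume, after a linear map preserving $\det$, that $x_{11}\neq0$. Then $\det$ is a quadratic polynomial with nondegenerate leading part in the ten coordinates of the complementary $2\times2$ block. The Gauss sum is $O(|\theta|^{-5})$. The origin is handled by homogeneity, since $27>3\cdot5$.

For $0<\Re\chi<5$ we have $\int\mathcal I_\Phi\,\chi\,d\theta/|\theta|=\gamma(\chi)\int\Phi\,\chi(\det)^{-1}$, by continuation from $\Re\chi<1$. Since $\gamma(\chi^{-1}|\cdot|^9)\gamma(\chi|\cdot|^{-8})=\chi(-1)$, formula \eqref{zeta} gives
\[
\int\mathcal I_\Phi(\vartheta)\chi(\vartheta)^{-1}|\vartheta|^8d\vartheta=\chi(-1)\gamma(\chi|\cdot|^{-4})\int\mathcal I_{\widehat\Phi}(-\theta)\chi(\theta)\frac{d\theta}{|\theta|}.
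\]
By Tate's functional equation, the two sides of the asserted identity therefore have the same Mellin--Plancherel transform on the line $\Re\chi=\frac92$.
\end{proof}

\subsection{Uniqueness and the spherical value}

\begin{proposition}\label{unique}
If the $s_i$ are imaginary, then $\K_3$ is defined and spans the space of $\widetilde G_p$-invariant forms on $I_p$.
\end{proposition}

\begin{proof}
The pairwise transversal triples of $(G/P)(\Q_p)$ form one open $\widetilde G_p$-orbit. We first show that an invariant form which vanishes on the sections supported in this orbit is zero. Otherwise we obtain a nonzero $G$-invariant form on the compactly supported sections over a locally closed $G$-stable set on which one pair, say $(x_1,x_2)$, remains in a single non-open orbit.

Normalize the roots to have square length $2$. That orbit is represented by two weights $\omega,\omega'$ of the $56$-dimensional representation with $j=\langle\omega,\omega+\omega'\rangle\in\{1,2,3\}$. View $h=\omega+\omega'$ as a cocharacter, and let $U$ be the unipotent radical of the parabolic subgroup it defines. The stabilizer of the pair contains $h$ and $U$. Its modulus at $h(t)$ is $|t|^{2\rho_j}$, where $\rho_j=17,26,27$. Each of the two inducing characters has absolute value $|t|^{9j}$ there. By Frobenius reciprocity and exactness, the normalized Jacquet module of $I(s_3)$ along $U$ has an exponent whose real part on $h$ is
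\[
\rho_j-18j=-1,\ -10,\ -27\qquad(j=1,2,3).
\]
By the geometric lemma, however, these real parts are the numbers $-\langle\rho_{E_6},h'\rangle$, where $h'$ runs over the $E_6$-dominant Weyl conjugates of $h$. Up to the diagram automorphism, and in Bourbaki's numbering, the possibilities are:
\[
\begin{array}{c|c|c}
j&E_6\text{-component of }h'&\langle\rho_{E_6},h'\rangle\\\hline
1&\varpi_1,\ \varpi_2&8,\ 11\\
2&\varpi_1,\ \varpi_3,\ \varpi_1+\varpi_6&8,\ 15,\ 16\\
3&0,\ 2\varpi_1&0,\ 16
\end{array}
\]
This is a contradiction, so the space of invariant forms has dimension at most one.

Now approach $(s_i)$ along a generic line. If $\K_3$ had a pole, its leading coefficient would be a nonzero invariant form vanishing on the open orbit. Hence $\K_3$ has a limit, which is nonzero on the open orbit.
\end{proof}

The corresponding statement for $\K_1$ is Prasad's uniqueness theorem \cite{Pr}.

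\begin{proposition}\label{BRint}
We have
\[
\K_3(\varphi^0)=\frac{\prod_{j=0}^3\zeta_p(\sigma_j-\frac72)\zeta_p(\sigma_j+\frac12)\zeta_p(\sigma_j+\frac92)}{\zeta_p(10)\zeta_p(14)\zeta_p(18)},\qquad
\K_1(W^0)=\frac{\prod_{j=0}^3\zeta_p(\sigma_j+\frac12)}{\zeta_p(2)}.
\]
\end{proposition}

\begin{proof}
As a function of $x_3$, the integral over $x_1,x_2$ is a spherical vector of $I(-s_3)$. Its value at $x_3=\infty$ is
\[
B=\iint\varphi_1^0(x_1)\varphi_2^0(x_2)|\det(x_1-x_2)|^{\sigma_3-\frac92}dx_1dx_2 .
\]
By \eqref{siegel1}, the vector $\varphi^0\in I(\frac92)$ has integral $Z(p^{-9})=\zeta_p(1)\zeta_p(5)\zeta_p(9)$. Put $Y=p^{-9/2-s_3}$. Then $\varphi_3^0=Z(Y^2)$ on $\Lambda$, so
\[
\K_3(\varphi^0)=B\,Z(Y^2)\,\frac{Z(p^{-9})}{\zeta_p(10)\zeta_p(14)\zeta_p(18)} .
\]

By \eqref{zeta},
\[
B=\gamma(\sigma_3+\tfrac92)\gamma(\sigma_3+\tfrac12)\gamma(\sigma_3-\tfrac72)\int K_1^0(T)K_2^0(T)\,|\det T|^{s_3-\frac92}dT .
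\]
To justify this, take $\Re s_1,\Re s_2$ very large and expand $\varphi_1^0*\varphi_2^0$ in the functions $1_{x+\Lambda}$. Their Zeta integrals have a common denominator. They grow polynomially in $x$ in both half-planes of convergence, hence in between by the maximum principle. So the functional equation can be summed term by term.

Put $\alpha_i=p^{s_i}$. By \eqref{volume} and \eqref{siegel1}, the last integral is $Z(p^{-9})^{-1}$ times
\[
\sum_{\mathfrak a\subset\mathfrak b_1\cap\mathfrak b_2}(\alpha_1\alpha_2Y)^{l(\mathfrak a)}\alpha_1^{-2l(\mathfrak b_1)}\alpha_2^{-2l(\mathfrak b_2)}=\frac{\prod_{\pm,\pm}Z(\alpha_1^{\pm1}\alpha_2^{\pm1}Y)}{Z(Y^2)},
\]
where $l$ is the colength. This is Ramanujan's identity for modules. To prove it, sum over $\mathfrak a$, use $l(\mathfrak b_1\cap\mathfrak b_2)=l(\mathfrak b_1)+l(\mathfrak b_2)-l(\mathfrak b_1+\mathfrak b_2)$, and note that the pairs with sum $\mathfrak o^3$ have generating series $Z(x)Z(y)/Z(xy)$.

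The four numbers $s_3\pm s_1\pm s_2$ are $\sigma_0,\sigma_1,\sigma_2,-\sigma_3$, and the $\gamma$-factors replace $-\sigma_3$ by $\sigma_3$. This gives the first formula. The proof of the second is the same, with $\Z_p$ in place of $\mathfrak o^3$.
\end{proof}

\subsection{The main identity}
For $\varphi\in\mathcal S(V(\Q_p)^3)\subset I_p$, let $\beta$ be the restriction of $\widehat\varphi$ to $\mathbf V$, and put
\begin{equation}\label{PsiS}
\Psi_p=\prod_i|a_i|^{\frac12-s_i}\,\beta_*=|a_1a_2a_3|^{\frac12}(K_\varphi)_* .
\end{equation}
The vector $W_p(\xi)\in\pi_p$ of \eqref{WU} is then $J_\beta(\cdot,\xi)$ in the non-compact realization.

\begin{theorem}[Main identity]\label{mainid}
Let the $s_i$ be imaginary. There is a $\Str(\Lambda)$-invariant $\varphi\in\mathcal S(V(\Q_p)^3)$ with the following properties: $J_\beta$ has compact support contained in $\{\xi\ne0\}$, the vector $U_p(\xi)$ depends only on $|\xi|$, and
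\[
\K_3(\varphi)=\prod_{j=0}^3\gamma(\sigma_j-\tfrac72)\int\K_1(U_p(\xi))\,\frac{d\xi}{|\xi|}\neq0 .
\]
\end{theorem}

\begin{proof}
Consider the linear forms $\eta(\phi)=\theta\phi(u)+\theta'\phi(u')$ with $\theta\theta'\ne0$ and with $u\neq u'$ outside $\{0,1\}$. Put $\Delta=u-u'$, $w=u(u-1)$ and $w'=u'(u'-1)$. Then $\xi=\theta w+\theta'w'$. The parametrization is two-to-one, and $d\eta=|\theta\theta'\Delta^4|\,d\theta\,d\theta'du\,du'$. From \eqref{coord} one finds
\begin{align*}
h_1&:=\theta\theta'\Delta^2uu'=-(t_2t_3-\xi t_2+\xi^2),\\
h_2&:=\theta\theta'\Delta^2(u-1)(u'-1)=-(t_1t_3+\xi^2),\\
h_3&:=\theta\theta'\Delta^2=-(t_1t_2+\xi t_2-\xi t_1).
\end{align*}
Choose such an $\eta$ with parameters in $\Q_p$ and with $\xi\ne0$. Let $J$ be the indicator function of the $\Z_p^\times$-orbit of a small compact open neighborhood of it.

The split algebra $V(\Q_p)$ contains $\mathrm{Mat}(3,\Q_p)$ with its usual determinant. Companion matrices therefore give a polynomial section of $T\mapsto\phi_T$, and this map is a submersion along the section. Hence $J=J_\beta$ for some Schwartz function $\beta$, which we extend to obtain $\varphi$. Averaging $\varphi$ over $\Str(\Lambda)$ does not change $J$. For a unit $y$ we have $W_p(y\xi)=d(y)W_p(\xi)$, so $U_p(\xi)$ depends only on $|\xi|$.

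In the integral defining $\K_1(U_p(\xi))$ substitute $t_i=\xi r_i(x_i)$. Then
\[
x_2-x_3=\frac{h_1}{\xi t_2},\qquad x_1-x_3=\frac{h_2}{\xi t_1},\qquad x_1-x_2=\frac{h_3}{t_1t_2}.
\]
The powers of $|t_1|$ and $|t_2|$ cancel, and we obtain
\begin{equation}\label{rankone}
\int\K_1(U_p(\xi))\frac{d\xi}{|\xi|}=\int J(\eta)\,|\xi|^{\frac72-\sigma_0}\prod_k|h_k|^{\sigma_k-\frac12}\,d\eta .
\end{equation}
This is nonzero, because the integrand is constant on the support of $J$.

It suffices to compute $\K_3(\varphi)$ when $\frac72<\Re\sigma_k<\frac92$ for $k=1,2,3$. Put $x=x_3-x_2$ and $y=x_1-x_2$, and let $\Phi(x,y)$ be the integral of $\varphi$ over $x_2$. Then $\beta=\widehat\Phi(T_3,T_1)$. By Tate's formula,
\[
\K_3(\varphi)=\prod_{k=1}^3\gamma(\sigma_k-\tfrac72)\int\mathcal I(\tau)\prod_k|\tau_k|^{\frac72-\sigma_k}d\tau,
\]
provided that the function
\[
\mathcal I(\tau)=\iint\Phi(x,y)\,\psi\big(\tau_1\det x+\tau_2\det(x-y)+\tau_3\det y\big)\,dx\,dy
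\]
is integrable. Almost every $\tau$ has the form
\[
\tau=\tau_0\Big(\frac1{uu'},\ \frac{-1}{(u-1)(u'-1)},\ -1\Big),
\]
where $u\ne u'$ either lie in $\Q_p$ or are conjugate in a quadratic extension $E$. Under the substitution $x=uz+u'z'$, $y=z+z'$ the mixed terms cancel, and the phase becomes
\[
\vartheta\det z+\vartheta'\det z',\qquad\vartheta=-\tau_0\Delta^2/w',\quad\vartheta'=-\tau_0\Delta^2/w .
\]
The variables dual to $z,z'$ are $T_1+uT_3$ and $T_1+u'T_3$.

In the quadratic case, Lemma~\ref{hankel} over $E$ expresses $\mathcal I(\tau)$ through the values of $J$ at the forms $\tr_{E/\Q_p}(\theta\phi(u))$. These values vanish, so $\mathcal I(\tau)=0$. In the split case, two applications of the lemma give
\[
\mathcal I(\tau)=|\tau_0|^{-10}|\Delta|^7|ww'|^5\iint J(\eta)\,\psi\Big(\frac{\xi}{\tau_0h_3}\Big)|\theta\theta'|^3\,d\theta\,d\theta' .
\]
This vanishes for small $\tau_0$, and for $(u,u')$ outside a compact set. The parametrization of $\tau$ is again two-to-one, with
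\[
d\tau=|\tau_1\tau_2\tau_3|\,\frac{|\Delta|}{|ww'|}\,\frac{d\tau_0}{|\tau_0|}\,du\,du',
\]
so $\mathcal I$ is integrable. By Tate's formula, integration against $|\tau_0|^{7/2-\sigma_0}d\tau_0/|\tau_0|$ replaces $\psi(\xi/\tau_0h_3)$ by $\gamma(\sigma_0-\frac72)|\xi/h_3|^{7/2-\sigma_0}$. Collecting the remaining powers gives the right side of \eqref{rankone}.
\end{proof}

\section{Estimates at the unramified primes}\label{s3}

In this section $p\ge5$, the $s_i$ are imaginary, and implied constants are absolute. Give $\pi_p$ the $\PGL_2(\Q_p)^3$-invariant norm
\[
\|W\|=\inf\Big\{\sum|c_g|:\ W=\sum c_g\,gW^0\Big\},
\]
and let $\mathcal B_p$ be its completion. Each factor $\pi(s_i)$ is normed in the same way. Let $\mathsf T_pW^0$ be the average of $(g,g,g)W^0$ over the $p+1$ cosets in $\PGL_2(\Z_p)\,d(p)\PGL_2(\Z_p)$.

In the third factor we replace $K^0$ by the simpler function $K^\flat(T)=\lambda_{\ord\det T}1_\Lambda(T)$, and put
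\begin{equation}\label{Psip}
\Psi_p=|a_1a_2a_3|^{\frac12}\big(K_1^0\otimes K_2^0\otimes K_3^\flat\big)_* .
\end{equation}

\begin{proposition}\label{estimate}
The functions $W_p(\xi)$ are Kirillov functions of vectors of $\mathcal B_p$. These vectors depend only on $\xi$ modulo $\Z_p$, and $\int\|W_p(\xi)\|d\xi\le1+O(p^{-2})$. The vector $U_p(\xi)$ depends only on $|\xi|$, and
\[
\|U_p(1)-W^0\|+\|U_p(p^{-1})-p^{-1}\mathsf T_pW^0\|+\sum_{m\neq0,-1}\|U_p(p^m)\|\ll p^{-2}.
\]
\end{proposition}

\subsection{Exponential sums}
We identify $T$ with the pencil $xT_1+zT_2$, and $\phi_T$ with its determinant; thus $x=1-u$ and $z=-u$. Put $\eta_i=\eta(x^{3-i}z^i)$, so that $\xi=\eta_1-\eta_2$. Let $M_0=\langle x,z\rangle$, and let $A,M$ be any two $\Z_p$-lattices of linear forms. For $\ell\in A$ let $\eta_\ell$ be the matrix of the bilinear form $\eta(\ell mm')$ in a basis of $M$. Define
\[
\|\eta\|=\max_{\ell\in A}\big(1,\|\eta_\ell\|\big),\qquad H(\eta)=\max_{\ell\in A}\big(1,\|\eta_\ell\|,|\det\eta_\ell|\big).
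\]
The set $\{H=1\}$ is the dual lattice of $AM^2$. Let $\mathsf v$ be its volume.

\begin{lemma}\label{vol}
We have $\int_{H>1}H^{-3}d\eta\ll\mathsf v\,p^{-1}$. If $A=M$, then $\int_{H>p}H^{-3}d\eta\ll\mathsf v\,p^{-2}$.
\end{lemma}

\begin{proof}
After a change of basis and a scaling of $\eta$, we have $M=M_0$ and $A=\langle x,p^gz\rangle$ with $g\ge0$. Put $y=p^g\eta_3$. If $H\le p^h$, then $\eta_0$, $\eta_2$, $y$, $\eta_0\eta_2-\eta_1^2$ and $\eta_0y-p^g\eta_1\eta_2$ have absolute value at most $p^h$. Write $\max(1,|\eta_0|)=p^c$. Then $|\eta_1|^2\le p^{c+h}$. Given the preceding coordinates, each of $\eta_2$ and $y$ lies in a set of measure at most $p^{h-c}$. Summing over $c$ gives $\vol\{H\le p^h\}\ll\mathsf v\,p^{2h+\lfloor h/2\rfloor}$.

If $A=M$, one of four fixed changes of basis makes $|\eta_0|$ the largest of the $|\eta_i|$. Then $|\eta_1|\le p^c$, and the volume is $\ll\mathsf v\,(h+1)p^{2h}$. Both assertions follow by summing over $h$.
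\end{proof}

For a pencil $T$ let $A_T=\{(c,T):c\in\Lambda\}$. This is a module of linear forms.

\begin{lemma}\label{sums}
\textup{(a)} Suppose that $A\subset M=M_0$, and that $\beta$ is supported in $M_0\otimes\Lambda$ and invariant under translation by $A\otimes\Lambda$. Then $|J_\beta|\ll\|\beta\|_2\,\|\eta\|^{-2}H^{-3}$.

\textup{(b)} Suppose that $M\subset pA$, that $\beta$ is invariant under translation by $M\otimes\Lambda$, and that $A_T\supset A$ on its support. Then $|J_\beta|\le\|\beta\|_1\,\|\eta\|^{-2}H^{-3}$.
\end{lemma}

\begin{proof}
We use the Gauss sum bound. If the bilinear form of a quadratic polynomial $Q$ on a lattice has elementary divisors of absolute values $d_i$, the mean of $\psi(Q)$ has absolute value at most $\prod\max(1,d_i)^{-1/2}$.

(a) Since $p\geq5$, a single $\ell\in A$ attains both maxima. Write $\|\eta\|=p^m$ and $H=p^{m+m'}$. Weyl differencing gives
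\[
|J_\beta|^2\le\|\beta\|_2^2\int_\Lambda\Big|\int_{M_0\otimes\Lambda}\psi\big(\eta(\phi_{T+\ell y}-\phi_T)\big)\,dT\Big|\,dy .
\]
The phase is quadratic in $T$. Its bilinear form is the tensor product of $\eta_\ell$ with the polar form of $S\mapsto(y,S^\#)$. If $y$ has type $\n$, the elementary divisors of the latter include $p^{n_1}$ ten times, and $p^{n_2}$ and $p^{n_3}$ eight times each. By \eqref{volume}, type $\n$ contributes $O(p^{-e})$, where
\begin{align*}
e&=17n_1+9n_2+n_3+\sum_{\mu=m,m'}\big(5(\mu-n_1)_++4(\mu-n_2)_++4(\mu-n_3)_+\big)\\
&\ge10m+6m'+7n_1+4n_2+|m-n_3| .
\end{align*}
The sum over $\n$ is $O(p^{-10m-6m'})$, as required.

(b) The lattice $A_T$ is constant on each coset of $M\otimes\Lambda$ in the support. The maximum of $\max(1,\|\eta_\ell\|,|\det\eta_\ell|)$ over $A_T$ is at least $H$. It is attained outside two lines of $A_T/pA_T$.

The rank one elements $c\in\Lambda$ with $c_{11}=1$ are parametrized by their first row. Their coordinates are polynomials of degree at most $2$, linearly independent modulo $p$. As $p>4$, some such $c$ makes $(c,T)$ avoid both lines. After applying an element of $L_1(\Z_p)$, we have $(c,T)=T_{11}$. Integrate first over the complementary $2\times2$ block. The bilinear form is $\eta_{T_{11}}$ tensored with a unimodular form of rank $10$. So the mean over the coset is at most $H^{-5}\le\|\eta\|^{-2}H^{-3}$.
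\end{proof}

\subsection{Proof of Proposition \ref{estimate}}
Let $\chi_0=1_\Lambda$. For $j\ge1$, let $\chi_j$ be the indicator function of the primitive $S\in\Lambda$ with $S^\#\in p^j\Lambda$. Let $\Theta_{n_1,n_2}$ be the sum of the functions
\[
p^{7i+3j}\;1_{p^{3i+2j}\Z_p}(a)\,W^0(p^{-2i-2j}a)\qquad(i\le n_1,\ 2i+j\le n_1+n_2).
\]
By \eqref{siegel2}, $|\det S|^{1/2}K^0(S)=\Theta_{n_1,n_2}(\det S)$ for $S$ of type $\n$. Multiplication by the indicator function of an ideal is an average of translations, so $\|\Theta_{e,e+j}\|\ll p^{7e+3j}$. Put $W_{e,0}=\Theta_{e,e}-\Theta_{e-1,e-1}$, and $W_{e,j}=\Theta_{e,e+j}-\Theta_{e,e+j-1}$ for $j\ge1$. Then
\[
|\det S|^{\frac12}K^0(S)=\sum_{e,j\ge0}\chi_j(p^{-e}S)\,W_{e,j}(\det S),\qquad W_{0,0}=W^0,\quad\|W_{e,j}\|\ll p^{7e+3j}.
\]
Accordingly, with $\beta(T)=\chi_{j_1}(p^{-e_1}T_1)\chi_{j_2}(p^{-e_2}T_2)$, we define
\begin{equation}\label{series}
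W_p(\xi)=\sum_{e_1,j_1,e_2,j_2}\int J_\beta(t,\xi)\;n(t)\big(W_{e_1,j_1}\otimes W_{e_2,j_2}\otimes W^0\big)\,dt .
\end{equation}
Each $J_\beta$ is periodic modulo $\Z_p^4$ and invariant under $\Z_p^\times$. This gives the assertions about the dependence on $\xi$. Put
\[
\mathcal N(\beta)=\int|J_\beta|\,\max(1,|\eta_1|,|\eta_2|)^2\,d\eta .
\]
A term of \eqref{series} contributes $O(p^{7(e_1+e_2)+3(j_1+j_2)}\mathcal N(\beta))$ to both $\sum_m\|U_p(p^m)\|$ and $\int\|W_p\|$. By scaling, $\mathcal N(\beta)\le p^{(-27+6+4)(e_1+e_2)}\mathcal N_{j_1,j_2}$, where $\mathcal N_{j_1,j_2}=\mathcal N(\chi_{j_1}\otimes\chi_{j_2})$. By symmetry we may assume $j_1\ge j_2$.

\smallskip
\textbf{Case (a)}: $j_1=j\ge1$ and $j_2=0$. Here $\|\beta\|_1\ll p^{-10j}$. Take $A=\langle p^jx,z\rangle$ and $M=M_0$. Then $\mathsf v=p^j$, and $|\eta_1|,|\eta_2|,|\eta_3|\le\|\eta\|$. Use the trivial bound where $H=1$, and Lemmas~\ref{vol} and~\ref{sums}(a) elsewhere. We get
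\begin{equation}\label{casea}
\mathcal N_{j,0}\le\int|J_\beta|\,\|\eta\|^2d\eta\ll p^j\big(p^{-10j}+p^{-5j-1}\big)\ll p^{-4j-1}.
\end{equation}

\textbf{Case (b)}: $j_1\ge j_2\ge1$. Split the support according to the largest $g$ such that $T_2$ is a multiple of $T_1$ modulo $p^g$.

The part $g\ge j_2$ is a disjoint union, over the units $y$ modulo $p^{j_2}$, of copies of case (a) in the basis $x+yz$, $p^{j_2}z$. This change of basis multiplies $dT$ by $p^{-27j_2}$, multiplies $d\eta$ by $p^{6j_2}$, and multiplies the weight by at most $p^{6j_2}$. By \eqref{casea}, this part contributes $O(p^{-14j_2-4j_1-1})$.

For $g<j_2$, the corresponding part has measure $\ll p^{-10j_1-10j_2-16g}$, because the primitive rank one locus is smooth of dimension $17$. Apply Lemma~\ref{sums}(b) with $A=p^gM_0$ and $M=\langle p^{j_1}x,p^{j_2}z\rangle$. Then $\mathsf v=p^{4g+3j_1+5j_2}$, and $|\eta_1|,|\eta_2|\le p^{g+j_1+j_2}\|\eta\|$. The contribution is $O(p^{-5j_1-3j_2-10g})$.

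\textbf{Case (c)}: $j_1=j_2=0$. Take $A=M=M_0$. By Lemmas~\ref{vol} and~\ref{sums}(a), we have $\mathcal N_{0,0}\ll1$, and the region $H>p$ contributes $O(p^{-2})$.

\smallskip
Adding these bounds, everything in \eqref{series} contributes $O(p^{-2})$, except the region $H\le p$ of the term in which all four indices vanish. We compute that part directly.

Where $H=1$ we have $J_\beta=1$. This contributes $W^0$ to $U_p(1)$, and a vector of norm $p^{-3m}$ to $U_p(p^m)$ for $m\geq 1$.

Where $H=p$, the form $p\eta$ is congruent modulo $p$ to a nonzero multiple of the evaluation at a point $u\in\mathbb P^1(\mathbb F_p)$. By \eqref{volume},
\[
J_\beta=\int_\Lambda\psi(p^{-1}\det S)\,dS=1-(1-p^{-5})(1-p^{-9})=p^{-5}+O(p^{-9}).
\]
The total mass of this region is $O(p^{-3})$. The points $u=0,1,\infty$ have $|\xi|\le1$, so they are negligible. For the other $p-2$ points, $\xi=p^{-1}$ forces $t_i\equiv r_i(u)/p$, by \eqref{coord}. Their contribution to $U_p(p^{-1})$ is
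\[
p^3J_\beta\sum_u\bigotimes_i r_i^{-1}\,n(r_i(u))\,d(p)\,W^0 .
\]
The coset $n(y)d(p)\PGL_2(\Z_p)$ corresponds equivariantly to the point $y\in\mathbb P^1(\mathbb F_p)$. Hence all three factors equal $n(u)d(p)W^0$, and the sum is $p^{-1}\mathsf T_pW^0+O(p^{-2})$. \qed

\section{Two evaluations of a limit}\label{s4}

We return to the forms of the main theorem. Put $\kappa_i=k_i+8$ and $N'=N+4$.

\subsection{Three-point functions}
For $\varphi\in\bigotimes_pI_p$ we claim that
\begin{multline}\label{three}
\int(F_{1,\varphi_1}|g)(Z_1)\,(F_{2,\varphi_2}|g)(Z_2)\,\overline{(F_{3,\overline\varphi_3}|g)(Z_3)}\,dg\\
=\mathcal P(\varphi)\int_{\Omega^2}e\big((T_1,Z_1-\overline Z_3)+(T_2,Z_2-\overline Z_3)\big)\,\mathcal R\,dT
\end{multline}
for a number $\mathcal P(\varphi)$. The integral on the left is over a congruence quotient of $G(\R)$, and $\overline\varphi_3$ has parameters $-s_{3,p}$.

Indeed, the left side is covariant and holomorphic in $(Z_1,Z_2,\overline Z_3)$. Since $G(\mathbb C)$ has an open orbit on triples, it is a multiple of
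\[
\det(Z_1-Z_2)^N\det(Z_1-\overline Z_3)^{-\kappa_1-N}\det(Z_2-\overline Z_3)^{-\kappa_2-N}.
\]
The integral on the right is a nonzero multiple of the same kernel, by \eqref{rodrigues}, integration by parts and Gindikin's integral \cite{FK}. There are no boundary terms, because each application of $\det(\partial_1-\partial_2)$ lowers the exponents by only one \cite{BCK}.

Put $C_3=\mathcal P(\varphi^0)$. Let $R$ be the analogue of $\mathcal R$ for $V=\R$ and order $N'$, and define $C_1$ by the analogue of \eqref{three} for $f_1,f_2,f_3$. Put $\mathsf a=k_1+k_2+N-1$. Restrict \eqref{rodrigues} to $T_1+T_2=0$ and use the Bernstein identity $\det(\partial)\det^s=s(s+4)(s+8)\det^{s-1}$. This gives
\begin{equation}\label{anti}
(1)_N(5)_N(9)_N\,q_N(-S,S)=\mathsf b_3\,(\det S)^N,\qquad\mathsf b_3=(\mathsf a)_N(\mathsf a+4)_N(\mathsf a+8)_N .
\end{equation}
The corresponding constant in rank one is $\mathsf b_1=(\mathsf a+4)_{N'}$. Now apply the bracket to \eqref{three}, set $Z_1=Z_2=Z_3=i\mathbf 1$, and integrate by parts. With $\Gamma_\Omega(s)=(2\pi)^{12}\Gamma(s)\Gamma(s-4)\Gamma(s-8)$, we obtain
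\begin{equation}\label{petersson}
\begin{split}
\langle[F_1,F_2]_N,F_3\rangle&=C_3\,\mathsf b_3\,\Gamma_\Omega(\kappa_1+N)\Gamma_\Omega(\kappa_2+N)\,(4\pi)^{-3\kappa_3},\\
\langle[f_1,f_2]_{N'},f_3\rangle&=C_1\,\mathsf b_1\,\Gamma(k_1+N')\Gamma(k_2+N')\,(4\pi)^{-k_3}.
\end{split}
\end{equation}
In particular $C_1$ is real.

Let $S$ be a finite set of primes containing $2$ and $3$, and put $\varepsilon_S=\sum_{p\notin S}p^{-2}$. Let $\varphi$ be the vector whose components are given by Theorem~\ref{mainid} for $p\in S$ and are spherical elsewhere. By Lemma~\ref{lift}, $\mathcal P$ is invariant under $G(\A_f)$ and under dilations by $\Q_{>0}$. Its average over dilations by $\widehat\Z^\times$ is therefore invariant under every $\widetilde G_p$. This average agrees with $\mathcal P$ at $\varphi$ and at $\varphi^0$. Proposition~\ref{unique} gives
\begin{equation}\label{factor}
\mathcal P(\varphi)=C_3\prod_{p\in S}\frac{\K_3(\varphi_p)}{\K_3(\varphi^0_p)} .
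\end{equation}

Choose real functions $\rho_1,\rho_2\in C_c^\infty(\Omega)$ such that $\phi_T$ has distinct roots on the support of $\rho(T)=\rho_1(T_1)\rho_2(T_2)$. Then $\Psi_\infty=\prod|a_i|^{k_i/2}\rho_*$ is smooth and compactly supported. Define $\Psi_p$ by \eqref{PsiS} for $p\in S$ and by \eqref{Psip} otherwise. We study the finite sum over rational cubics
\[
\Sigma(X)=X^2\sum_\phi\Psi_\infty(\phi/X)\prod_p\Psi_p(\phi),\qquad X\to\infty .
\]

\subsection{Equidistribution on $E_7$}

\begin{proposition}\label{limE7}
Every limit point of $\Sigma(X)$ equals $(1+O(\varepsilon_S))\,\mathcal P(\varphi)\int\rho\,\mathcal R\,dT$.
\end{proposition}

\begin{proof}
By linearity in the $S$-component we may treat $\varphi$ as a pure tensor. Choose a real $\rho_3\in C_c^\infty(\Omega)$ equal to $1$ on the sum of the supports of $\rho_1$ and $\rho_2$. Integration over $V(\R)+i\mathbf 1$ against a suitable Schwartz function sends $e((S',\cdot))$ to $\rho_i(S')$ for every $S'\in\Omega$. Apply it to $F_{i,g_f\varphi_i}|g_\infty$. We obtain a bounded smooth function $\mathbf F_i$ on $[G]$. If $\delta_X\in G(\R)$ is the dilation by $X^{-1/3}$, then for $x\in V(\A)$ and $g\in L_1(\A)$,
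\[
\mathbf F_i(n(x)g\delta_X)=X^{-\frac{\kappa_i}2}\sum_{T_i}(\det T_i)^{\frac{k_i-1}2}\rho_i(X^{-\frac13}\,{}^tg_\infty T_i)\,K_{\varphi_i}({}^tg_fT_i)\,\psi((T_i,x)),
\]
with $\overline\varphi_3$ in place of $\varphi_3$ when $i=3$.

Consider the mean of $\mathbf F_1\mathbf F_2\overline{\mathbf F}_3$ over $x\in[V]$ and $g\in[L_1]$. Expanding horospheres equidistribute, as a consequence of mixing \cite{KM}. By strong approximation, dominated convergence in $g$ and \eqref{three}, this mean tends to $\mathcal P(\varphi)\int\rho\,\mathcal R$. By \eqref{mean} and the product formula, the mean equals $\Sigma(X)$ with $K_3^0$ in place of $K_3^\flat$. The power of $X$ is $18-4-12=2$.

It remains to pass from $K_3^0$ to $K^\flat_3$. Fix $y$. For $p\le y$ outside $S$, replace the third spherical vector by the Schwartz function $\varphi'$ such that $K_{\varphi'}$ is $K^\flat_3$ truncated to $\ord\det\le y$. The argument above applies to the modified vector. The first two vectors are spherical at $p$, so $\mathcal P$ is multiplied by $\langle\varphi',\varphi^0\rangle/\langle\varphi^0,\varphi^0\rangle$. This ratio is $1+O(p^{-2})$. Indeed, $K^\flat=K^0$ for $|\n|\le1$, both are $O((1+|\n|)^2p^{4n_1+4n_2})$, and \eqref{volume} applies.

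The modified third Fourier series differs from the one formed with $K^\flat_3$ at all $p\notin S$ only in \emph{exceptional} terms. These are the terms where $n=\det T_3$ satisfies $\ord_pn>y$ for some $p\le y$, or $\ord_pn\ge2$ for some $p>y$. By Parseval's identity and \eqref{mean}, the mean square of the difference is
\[
\ll_{\varphi,\rho}X^{-1}\sum_{n\ll X\text{ exceptional}}D(n),
\]
after clearing a fixed denominator. Here $D\ge0$ is multiplicative and equals $1$ on powers of primes in $S$. By the bounds just quoted, $D(p^j)\ll(j+1)^{O(1)}$. For $p\notin S$ we have $D(p)=\lambda_{f_3}(p)^2+O(p^{-4})$, where $\lambda_{f_3}(p)$ is the normalized Hecke eigenvalue.

Rankin--Selberg theory gives $\sum_{p\le X}\lambda_{f_3}(p)^2/p=\log\log X+O(1)$. Hence $\sum_{n\le X}D(n)\ll X$, by \cite[Theorem III.3.5]{Te}. The $n$ with $\ord_pn=j$ thus contribute $O((j+1)^{O(1)}p^{-j})$, and the mean square tends to $0$ as $y\to\infty$, uniformly in $X$. Since $\mathbf F_1\mathbf F_2$ is bounded and independent of $y$, the proposition follows.
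\end{proof}

\subsection{Equidistribution on $\PGL_2$}
For a vector $W$ in the global Kirillov model of $f_1\otimes f_2\otimes f_3$, let $\mathbf f[W]$ be the cusp form on $[\PGL_2]^3$ with
\[
\mathbf f[W](1)=\sum_{a\in(\Q^\times)^3}W(a).
\]
Let $\mathcal P_1(W)$ be its integral over the diagonal. For a vector at the real place put $\|W_\infty\|=\sup|\mathbf f[W_\infty\otimes W^0]|$. Then $|\mathbf f[\otimes W_v]|\le\prod\|W_v\|$. So $\mathbf f$ and $\mathcal P_1$ extend to vectors $W_p\in\mathcal B_p$ with $\sum\|W_p-W^0\|<\infty$.

The function $\xi\mapsto W_\infty(\xi)$ is a Schwartz function whose values are smooth with a fixed compact support. Hence $\|U_\infty(\xi)\|\ll\min(|\xi|,|\xi|^{-1})$. Put
\[
\mathcal A(\rho)=\int_{\R^\times}\mathcal P_1(U_\infty(\xi)\otimes W^0)\,\frac{d\xi}{|\xi|}.
\]

\begin{proposition}\label{limGL2}
With an implied constant independent of $S$,
\[
\lim_{X\to\infty}\Sigma(X)=\big(\mathcal A(\rho)+O(\varepsilon_S)\big)\prod_{p\in S}\frac1{\K_1(W_p^0)}\int\K_1(U_p(\xi))\frac{d\xi}{|\xi|}.
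\]
\end{proposition}

\begin{proof}
Fix $a$. By Proposition~\ref{estimate}, the function $b\mapsto\prod_p\Psi_p(a,b)$ is supported on a lattice, where it is an absolutely convergent sum of characters. So Poisson summation in $b$ applies. The term $\xi=0$ vanishes because $W_2(0)=0$. Summing over $a$, we get
\begin{align*}
\Sigma(X)&=X^3\sum_{\xi\in\Q^\times}\mathbf f\Big[d(1/X)W_\infty(\xi X)\otimes\bigotimes_pW_p(\xi)\Big](1)\\
&=\sum_{\xi\in\Q^\times}\mathbf f\Big[U_\infty(\xi X)\otimes\bigotimes_pU_p(\xi)\Big](1).
\end{align*}
The second equality uses the product formula, and invariance under the rational element $r^{-1}d(1/\xi)$.

Write $U_p=\mathsf M_p+\mathsf E_p$. For $p\in S$ take $\mathsf M_p=0$. For $p\notin S$, let $\mathsf M_p(\xi)$ be $W^0$ if $|\xi|=1$, let it be $p^{-1}\mathsf T_pW^0$ if $|\xi|=p$, and let it be $0$ otherwise. Expand the tensor product. Then $\Sigma(X)$ is the sum, over finite sets $D\supset S$ and numbers $\xi_D\in\pm\prod_{p\in D}p^\Z$, of
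\begin{equation}\label{csum}
\sum_c\frac1c\;\mathbf f\Big[U_\infty(\xi_DX/c)\otimes\bigotimes_{p\in D}\mathsf E_p(\xi_D)\otimes\mathsf T_cW^0\Big](1).
\end{equation}
Here $c$ runs over the squarefree positive integers prime to $D$, and $\mathsf T_c=\prod_{p\mid c}\mathsf T_p$. The sum \eqref{csum} is $O(\prod_{p\in D}\|\mathsf E_p(\xi_D)\|)$, uniformly in $X$. By Proposition~\ref{estimate} these bounds are summable, so we may take the limit term by term. We may also approximate each $\mathsf E_p(\xi_D)$ by a smooth vector.

The value of $\mathbf f$ in \eqref{csum} is the average, over the Hecke points of level $c$, of a bounded continuous function of fixed level on the diagonal $[\PGL_2]$. By equidistribution of Hecke points \cite{COU}, the part of this function orthogonal to the characters $\chi\circ\det$ has average tending to $0$ as $c\to\infty$. The convergence is uniform when $\xi_DX/c$ stays in a compact subset of $\R^\times$. Each of the finitely many nontrivial $\chi$ contributes a factor $\chi(c)$, which has mean zero. The integers $c$ have density $\prod_{p\in D}(1-p^{-1})\prod_{p\notin D}(1-p^{-2})$. Summing the limits, we find
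\[
\lim\Sigma(X)=\int_{\R^\times}\mathcal P_1\Big(U_\infty(\xi)\otimes\bigotimes_p\mathcal U_p\Big)\frac{d\xi}{|\xi|},
\]
where $\mathcal U_p=\int U_p(\xi)\,d\xi/|\xi|$ for $p\in S$, and
\[
\mathcal U_p=(1-p^{-2})W^0+(1-p^{-1})\sum_m\mathsf E_p(p^m)=W^0+O(p^{-2})\qquad(p\notin S).
\]
Apply Prasad's uniqueness theorem at the primes of $S$, and then replace the other $\mathcal U_p$ by $W^0$.
\end{proof}

We now compare Propositions~\ref{limE7} and~\ref{limGL2}, using \eqref{factor}. By Theorem~\ref{mainid} and Proposition~\ref{BRint}, the quotient of the two local factors at $p\in S$ is
\[
\frac{\K_3(\varphi^0)}{\K_1(W^0)\prod_j\gamma(\sigma_j-\frac72)}=\frac{\zeta_p(2)\prod_{j=0}^3\zeta_p(\frac92+\sigma_j)\zeta_p(\frac92-\sigma_j)}{\zeta_p(10)\zeta_p(14)\zeta_p(18)} .
\]
The eight numbers $\pm\sigma_j$ are the $\pm s_1\pm s_2\pm s_3$. Letting $S$ increase to the set of all primes, we obtain
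\begin{equation}\label{global}
C_3\int\rho\,\mathcal R\,dT=\mathcal L\,\mathcal A(\rho),\qquad\mathcal L=\frac{\zeta(2)\,L(\frac92,f_1\times f_2\times f_3)}{\zeta(10)\zeta(14)\zeta(18)} .
\end{equation}

\section{The real place and the proof of the main theorem}\label{s5}

\subsection{Explicit form of $\mathcal A$}
The Kirillov functions $W_\infty(\xi)$ are supported where $a_1,a_2>0$ and $a_3=-n<0$. Let $\mathcal J_k(x)=\sum_{l\ge0}(-x)^l/(l!\,\Gamma(k+l))$. This Bessel function is bounded on $[0,\infty)$, together with each of its derivatives. For even $k$, for $m\geq0$ and for $\Im z>0$,
\[
z^{-k}e(-m/z)=(2\pi i)^k\int_0^\infty a^{k-1}\mathcal J_k(4\pi^2am)\,e(az)\,da .
\]
Apply the slash operators of $r_1^{-1}(z)=-1/z$ and $r_2^{-1}(z)=1-1/z$ to the rank one version of \eqref{three}. The result is $\int B(a)\,e(a_1z_1+a_2z_2+a_3\overline z_3)\,da$, where
\[
B(a)=C_1(2\pi i)^{k_1+k_2}a_1^{k_1-1}a_2^{k_2-1}\int_0^nR(n-y,y)\,\mathcal J_{k_1}\big(4\pi^2a_1(n-y)\big)\mathcal J_{k_2}(4\pi^2a_2y)\,e(y)\,dy .
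\]
A test function $W$ in the Kirillov model is an integral of translates of the holomorphic vector $a^{k/2}e^{-2\pi a}$ in the first two factors, and of its conjugate in the third. Hence
\[
\mathcal P_1(r^{-1}W\otimes W^0)=\int B(a)\,W(a)\prod|a_i|^{-k_i/2}\,da .
\]
In $\mathcal A(\rho)$ the contributions of $\xi$ and $-\xi$ are complex conjugate. Thus $\mathcal A(\rho)$ is the pairing of $\rho_*$ with the distribution
\[
2\Re\int_0^\infty\xi^{5-(k_1+k_2+k_3)/2}B(\xi a)\,e(-\xi b)\,d\xi=-\frac{C_1}{4\pi^2}\,a_1^{k_1-1}a_2^{k_2-1}\,\mathcal Q(a,b).
\]
Since $R$ is homogeneous of degree $k_1+k_2+N'-2$ and the weights are even,
\begin{multline*}
\mathcal Q=\int_\R(2\pi i\xi)^{k_1+k_2+2}\int_0^nR(n-y,y)\,\mathcal J_{k_1}\big(4\pi^2\xi^2a_1(n-y)\big)\\
\times\mathcal J_{k_2}(4\pi^2\xi^2a_2y)\,e(\xi(y-b))\,dy\,d\xi .
\end{multline*}

\subsection{Proof of the main theorem}
Fix $n$ and let $b$ vary in a compact subinterval of $(0,n)$. For small $a_1,a_2>0$, the cubic \eqref{coord} has three distinct roots in $(0,1)$. It therefore equals $\phi_T$ for some $T_1,T_2\in\Omega$. The invariant $q_N(T)$ is $n^N$ times a symmetric polynomial in these roots, so it is a polynomial in $a_1,a_2,b$. Since $\rho$ is arbitrary, \eqref{global} gives, on this region,
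\begin{equation}\label{compare}
C_3\,(1)_N(5)_N(9)_N\,q_N=-\frac{\mathcal L\,C_1}{4\pi^2}\,\mathcal Q .
\end{equation}

As a distribution in $b$, the function $\mathcal Q$ is smooth in $(a_1,a_2)\in[0,\infty)^2$. By Fourier inversion, its Taylor series at the origin is
\[
\sum_{l,m\ge0}\frac{a_1^la_2^m}{l!\,m!\,\Gamma(k_1+l)\Gamma(k_2+m)}\Big(\frac{\partial}{\partial b}\Big)^{k_1+k_2+2+2l+2m}\big[(n-b)^lb^mR(n-b,b)\big].
\]
The polynomial $R(n-b,b)$ has degree $k_1+k_2+N+2$, and its leading coefficient in $b$ is $-\mathsf b_1$. So the terms with $l+m>N$ vanish, and the series is a homogeneous polynomial of degree $N$ in $(a_1,a_2,n,b)$. We may replace $\mathcal Q$ by this polynomial in \eqref{compare}. Then \eqref{compare} is a polynomial identity in $T$, valid on all of $\mathbf V$.

Evaluate it at $T=(-\mathbf 1,\mathbf 1,0)$, where $a_1=-1$, $a_2=1$ and $n=b=0$. Only the terms with $l+m=N$ survive, and the derivative in them has order $k_3-6$. By Vandermonde's identity,
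\[
\sum_{l+m=N}\frac1{l!\,m!\,\Gamma(k_1+l)\Gamma(k_2+m)}=\frac{(\mathsf a)_N}{N!\,\Gamma(k_1+N)\Gamma(k_2+N)} .
\]
Since $\mathsf a+N=k_3-9$, formula \eqref{anti} now yields
\[
C_3\,\mathsf b_3=\frac{\mathcal L}{4\pi^2}\;C_1\,\mathsf b_1\;\frac{\Gamma(k_3-5)\,\Gamma(k_3-9)}{N!\,\Gamma(k_1+k_2+N-1)\,\Gamma(k_1+N)\,\Gamma(k_2+N)} .
\]
Substitution in \eqref{petersson} gives the main theorem. \qed

\section*{Appendix: The Siegel series}

We derive \eqref{siegel1} and \eqref{siegel2}. Let $T$ have type $\n$, and put $v=|\n|$ and $Y=p^{-2s}$. The explicit formula of \cite[Corollary 7.2]{KKY} can be written
\[
\widehat{\varphi^0}(T)=\frac{g(Y)-Y^{v+1}g(1/Y)}{1-Y},\qquad g(Y)=\sum_{i=0}^{n_1}\ \sum_{j=0}^{n_1+n_2-2i}q^{2i+j}Y^{i+j}.
\]
Summing the geometric series gives the eight terms displayed there.

Hence $K^0(T)=\sum q^{2i+j}\lambda_{v-2i-2j}$ over the same range, with the convention $\lambda_{-m-2}=-\lambda_m$. For fixed $l=2i+j$, the terms with $3i+2j>v$ are those with $0\le i<2l-v$. All these values of $i$ occur, and the terms cancel under $i\mapsto2l-v-1-i$. This proves \eqref{siegel2}.

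For a finite $\mathfrak o$-module $B$ let $\sigma_B(Y)$ count its submodules by length, or equivalently by colength. Write $B=B''\oplus B_0$, where $B_0$ is a cyclic summand of maximal length. Let $B'\supset B''$ be the submodule of colength one. A submodule not contained in $B'$ is determined by its intersection $B_1$ with $B''$, together with an arbitrary element of $B''/B_1$. So
\[
\sigma_B(Y)=\sigma_{B'}(Y)+Y^{\mathrm{length}\,B}\sigma_{B''}(q/Y).
\]
By duality, $\sigma_B(Y)=Y\sigma_{B'}(Y)+\sigma_{B''}(qY)$. Eliminating $\sigma_{B'}$ gives
\[
(1-Y)\,\sigma_B(Y)=\sigma_{B''}(qY)-Y^{\mathrm{length}\,B+1}\sigma_{B''}(q/Y).
\]
One application shows that $g(Y)=\sigma_{B''}(qY)$ when $B''$ has type $(n_1,n_2)$. A second application gives \eqref{siegel1}.

\end{document}
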